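\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\imp}{\multimap}
\newcommand{\BS}{\backslash}
\newcommand{\up}{{\uparrow}}
\newcommand{\dd}{{\dagger}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\ACTw}{\mathbf{ACT}_\omega}
\newcommand{\DACT}{\mathbf{ACT}_\omega\mathbf{D}}
\newcommand{\CDACT}{\mathbf{CommACT}_\omega\mathbf{D}}
\newcommand{\CDfin}{\mathbf{CommACTD}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Distributive Infinitary Action Logic is $\Pi^1_1$-Complete}
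\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinitary action logic, the equational theory of *-continuous action lattices, is $\Pi^0_1$-complete. We show that adding the distributive law for meet and join makes it $\Pi^1_1$-complete, as hard as the full Horn theory. In the commutative case we reduce true arithmetic to the distributive theory, so this theory is not arithmetical either. Its finitary counterpart remains $\Sigma^0_1$-complete. This answers Kuznetsov's question whether distributivity preserves the complexity of commutative action logics. The inequations used for $\Pi^1_1$-hardness hold in all complete distributive action lattices, and the main step is the construction of incomplete countermodels.
\end{abstract}

\section{Distributive Action Lattices and Their Theories}

Action lattices go back to Pratt~\cite{Pratt} and Kozen~\cite{KozenAct}. They enrich Kleene algebras with meet and two divisions.

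\begin{definition}
An \emph{action lattice} is a lattice with least element $0$, equipped with a monoid structure $(\cdot,1)$ and operations $\BS$, $/$, ${}^*$ such that
\[
y\le x\BS z\iff xy\le z\iff x\le z/y,
\]
and $x^*$ is the least $y$ with $1\vee xy\le y$. It is \emph{*-continuous} if $x^*=\sup_n x^n$ for every $x$. It is \emph{distributive}, or \emph{complete}, if its lattice is. If the product is commutative, both divisions are written $x\imp z$.
\end{definition}

By the equational theory of a class we mean the set of inequations $A\le B$ between terms which hold throughout the class. The theory $\ACT$ of all action lattices is $\Sigma^0_1$-complete~\cite{KuzTOCL}. The theory $\ACTw$ of the *-continuous ones is $\Pi^0_1$-complete, by results of Buszkowski~\cite{Busz} and Palka~\cite{Palka}, and it has the finite model property~\cite{Palka}. Kuznetsov~\cite{KuzComm} obtained the same two complexities under commutativity.

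The motivating examples, algebras of languages and of binary relations, are distributive. Let $\DACT$ be the theory of distributive *-continuous action lattices and $\CDACT$ that of the commutative ones among them. Let $\CDfin$ be the theory of all commutative distributive action lattices. Earlier results suggest that distributivity should change little. The star-free distributive logic is decidable and has the finite model property~\cite{Kozak}. The distributive version of $\ACT$ is $\Sigma^0_1$-complete~\cite{KuzTOCL}. Buszkowski's reduction also works for languages~\cite{Busz,BuszRel}, so $\DACT$ is $\Pi^0_1$-hard. However, no matching upper bound was found, and the general cut-free calculi of~\cite{FSS} do not cover distributivity. Question~2 in the conclusion of~\cite{KuzComm} asks whether the two commutative logics keep their complexity when this law is added.

We prove the following.
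\begin{enumerate}
\item $\DACT$ is $\Pi^1_1$-complete.
\item True first-order arithmetic is m-reducible to $\CDACT$.
\item $\CDfin$ is $\Sigma^0_1$-complete.
\end{enumerate}
The first is the main result. The other two answer Kuznetsov's question, negatively for the infinitary logic and positively for the finitary one. We also show that $\DACT$ has no finite model property and that its derivations have no computable ordinal bound on their height.

Non-arithmetical complexity was known to arise from hypotheses~\cite{KozenHorn,KPS} and from additional modalities~\cite{KS,Psh}. We use neither. Kanovich, Kuznetsov and Scedrov have, as we recall, announced $\Pi^1_1$-completeness results for the narrower classes of language and relational action lattices. Those are different theories, and the source of hardness here is different: all inequations in our $\Pi^1_1$ reduction are true for languages and relations.

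Section~\ref{S:upper} gives the upper bounds. Section~\ref{S:enc} encodes termination of nondeterministic machines, and Section~\ref{S:model} turns an infinite run into a countermodel. Section~\ref{S:comm} treats the commutative case. Section~\ref{S:concl} lists what remains open.

\section{Calculi and Upper Bounds}\label{S:upper}

By the Lindenbaum--Tarski construction, $\DACT$ is axiomatized by Palka's calculus, with its $\omega$-rule and with cut, together with the axiom $A\wedge(B\vee C)\vdash(A\wedge B)\vee(A\wedge C)$. Adding exchange gives $\CDACT$. Our arguments will be semantic.

\begin{prop}\label{P:upper}
$\DACT$ and $\CDACT$ belong to $\Pi^1_1$.
\end{prop}

\begin{proof}
Subalgebras inherit *-continuity, so it suffices to test an inequation in countable algebras. Being a (commutative) distributive *-continuous action lattice is an arithmetical property of the operation tables, and so is satisfying a given inequation.
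\end{proof}

Because of the divisions, multiplication preserves all existing suprema in each argument. It follows that complete action lattices are *-continuous. It also follows that, in a *-continuous action lattice, the value of a \emph{regular expression} (a term in $0,1,\cdot,\vee,{}^*$) is the supremum of the values of the words it matches.

Meet, in contrast, need only preserve finite suprema. The definitions do not say that $s\wedge x^*=\sup_n(s\wedge x^n)$, and both lower bounds exploit this.

\section{Encoding Termination}\label{S:enc}

\subsection{Counter Machines with Guessing}

A machine has finitely many states and registers, and at most one instruction for each state $p$. The instruction $\textsc{inc}(p,r,q)$ increments register $r$ and passes to $q$. The instruction $\textsc{jzdec}(p,r,q_0,q_1)$ passes to $q_0$ if $r$ is zero, and otherwise decrements $r$ and passes to $q_1$. The instruction $\textsc{guess}(p,r,q)$ puts an arbitrary natural number into $r$ and passes to $q$. A machine \emph{terminates} if it has no infinite run from its initial state $q_S$ with all registers zero.

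Termination is $\Pi^1_1$-hard (cf.~\cite{AP}). Indeed, well-foundedness of primitive recursive subtrees of $\NN^{<\omega}$ is $\Pi^1_1$-complete~\cite{Rogers}, and a machine can guess a branch entry by entry, halting once it leaves the tree.

\subsection{Moves}

Fix a machine $\Mf$ with $j$ registers. Write a configuration as a word $\kappa=e_1^{n_1}\cdots e_j^{n_j}q$, and let $C$ be the regular expression for all such words. Using five further letters, define a \emph{move} to be a word
\[
\alpha=g\,a^n\,h\,b^m\,h\,c^l\,h\,\kappa .
\]
Moves are matched by $A_0=ga^*hb^*hc^*hC$. All letters serve as variables. A pair of moves $(\alpha,\alpha')$ is \emph{legal} if $\Mf$ can pass from $\kappa$ to $\kappa'$ in one step and
\begin{equation}\label{E:legal}
n\le 2n',\qquad 4l'\le m+l,\qquad 2m'\le n'.
\end{equation}
A \emph{history} is a word $\alpha_0\alpha_1\cdots\alpha_i$ in which $\alpha_0=ghhh\,q_S$ and all consecutive pairs of moves are legal. Every move of a history has $m+l\le n$, because this inequality and~\eqref{E:legal} give $m'+l'\le n'/2+n/4\le n'$. In particular, every move of a history matches $S_0$, a regular expression for the moves with $(n,m,l)\ne(2,1,4)$.

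As in Buszkowski's reduction~\cite{Busz}, we recognize errors by a grammar. A \emph{comparison} is a tuple $(F,K,J,L,G)$ of regular expressions in which $J$ and $L$ do not match the empty word. Its \emph{core} is the language $\bigcup_i K^iJL^i$, and its \emph{language} is $\bigcup_i FK^iJL^iG$. With $E=h^*(1\vee b\vee c)h^*$, the three violations of~\eqref{E:legal} in a word $\alpha\alpha'$ are recognized as follows.
\[
\begin{array}{l|lllll}
 &F&K&J&L&G\\\hline
n>2n'&gaa^*&aa&hb^*hc^*hCg&a&hb^*hc^*hC\\
4l'>m+l&ga^*hE^3&E^4&hCga^*hb^*hc&c&hC\\
2m'>n'&A_0g(1\vee a)&(1\vee a)^2&hb&b&hc^*hC
\end{array}
\]

Now suppose that $\kappa'$ is not a successor of $\kappa$. Then $\kappa$ has no instruction, or $\kappa'$ has the wrong state, or some register $i$ which is not being guessed has too large or too small a value in $\kappa'$. The first two cases are regular and need only comparisons with $K=L=0$. The last is covered by finitely many comparisons with $K=L=e_i$. In all these \emph{machine comparisons} we take $J=J_1\,ga^*hb^*hc^*h\,J_2$, with only configuration letters in $J_1$ and $J_2$, and we take the language to lie within $A_0A_0$.

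We obtain a finite list of comparisons such that $\alpha\alpha'$ is in one of their languages exactly when $(\alpha,\alpha')$ is illegal. Every word in these languages begins with $g$, contains $g$ exactly twice, and ends with a state.

Give each comparison a fresh variable $X$, and put
\[
\theta=1\wedge\bigwedge\bigl((J\vee KXL)\BS X\bigr),\qquad D=\bigvee FXG,
\]
where the meet and the join range over the list. A tilde over a word or a regular expression means that each letter $x$ is replaced by $x\theta$.

\begin{lemma}\label{L:illegal}
If $(\alpha,\alpha')$ is illegal, then $\tilde\alpha\tilde\alpha'\le D$ holds in every action lattice.
\end{lemma}

\begin{proof}
Since $\theta\le1$, we have $\tilde y\le y$ for every word $y$, and $\tilde y\le y\theta$ if $y$ is non-empty. Also $J\theta\le X$ and $KXL\theta\le X$. Induction on $i$ gives $\tilde y\le X$ for every word $y$ matching $K^iJL^i$.
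\end{proof}

\subsection{Computations and Inequations}

Let $s$ be a fresh variable, and put
\begin{gather*}
A=\tilde A_0,\qquad S=\tilde S_0,\qquad t=s\wedge A,\qquad d=A^*D,\\
R=A^*S\vee(d\wedge A^*tt)\,t^*,\qquad B=R/t^*.
\end{gather*}

\begin{theorem}\label{T:main}
The machine $\Mf$ terminates if and only if the inequation
\[
\tilde\alpha_0\,t\le d\vee B\tag{$*$}
\]
belongs to $\DACT$. Therefore $\DACT$ is $\Pi^1_1$-complete.
\end{theorem}

The ``only if'' part is the first half of the next lemma.

\begin{lemma}\label{L:valid}
\textup{(a)} If $\Mf$ terminates, then $(*)$ holds in every distributive *-continuous action lattice.

\textup{(b)} For every $\Mf$, $(*)$ holds in every complete distributive action lattice.
\end{lemma}

\begin{proof}
Suppose that an element $e$ satisfies
\begin{equation}\label{E:inv}
e\le A^*S,\qquad et\le d\vee B\vee e.
\end{equation}
Put $y=(e\wedge A^*t)\vee B$, so that $y\le R$. We have $Bt\le B$, $d\wedge A^*tt\le B$ and $A^*tt\le A^*t$. By distributivity,
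\[
(e\wedge A^*t)\,t\le(d\vee B\vee e)\wedge A^*tt\le y.
\]
Hence $yt\le y$, so $yt^*\le R$, and therefore $e\wedge A^*t\le B$. A second use of distributivity shows, for every history $w$, that
\begin{equation}\label{E:step}
\tilde wA\le d\vee e\quad\Longrightarrow\quad\tilde wt\le(d\vee e)\wedge A^*t\le d\vee B.
\end{equation}

(a) The element $e=A^*S\wedge((d\vee B)/t)$ satisfies~\eqref{E:inv}. The tree of histories is well-founded, and we prove $\tilde w\le e$ by induction on this tree. Let $\alpha$ be any move. If $w\alpha$ is a history, then $\tilde w\tilde\alpha\le e$ by the induction hypothesis. Otherwise $\tilde w\tilde\alpha\le d$ by Lemma~\ref{L:illegal}. So *-continuity gives $\tilde wA\le d\vee e$. By~\eqref{E:step} and $\tilde w\le A^*S$, we get $\tilde w\le e$. The case $w=\alpha_0$ yields $(*)$.

(b) Let $e$ be the supremum of $\tilde w$ over all histories $w$. Then $e\le A^*S$ and $eA\le d\vee e$. So~\eqref{E:inv} holds, and~\eqref{E:step} applies to $\alpha_0$.
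\end{proof}

\section{From an Infinite Run to a Countermodel}\label{S:model}

In this section $\kappa_0,\kappa_1,\ldots$ is an infinite run of $\Mf$, with $\kappa_0=q_S$.

We first explain the idea. By the proof of Lemma~\ref{L:valid}(b), the histories must have no supremum in our algebra. The triples $(2^k,2^{k-1},4^k)$, for decreasing $k$, obey~\eqref{E:legal} and lead to the forbidden triple $(2,1,4)$. No history can start such a countdown. Our algebra will nevertheless be too coarse to separate infinitely many legal moves in $t$ from the moves which do start a countdown.

\subsection{Arrows}

Consider the infinite word $\xi=ghhh\kappa_0\,ghhh\kappa_1\cdots$. Its \emph{positions} $0,1,2,\ldots$ are the gaps preceding its letters. A position followed by $g$ is a \emph{gate}. In each block $hhh$, the positions preceding the three letters are the \emph{loop positions} for $a$, $b$ and $c$, respectively. A \emph{type} is a pair of positions $p\le q$, and $\sigma(p,q)$ is the number of letters $g$ between them. A type is \emph{short} if it consists of two consecutive gates.

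Let $U=\NN^2$, with coordinatewise addition and the order
\[
(N,M)\le(N',M')\iff N\le N'\text{ and }M\ge M'.
\]
A \emph{vector} is a triple $v=(n,m,l)\in\NN^3$ labelled either \emph{clean} or \emph{dirty}. Vectors are added coordinatewise, and a sum is clean only if both summands are. Each clean vector lies below its dirty copy, and there are no other strict inequalities. Triples written without a label are clean. Put $\bar v=(n,m+l)\in U$ and, for $k\ge1$,
\[
\beta_k=(2^k,2^{k-1},4^k),\qquad u_k=\bar\beta_k.
\]
A vector \emph{has level} $k\ge1$ if $n=2^k$ and $m\ge2^{k-1}$.

We now define the \emph{arrows} of each type $(p,q)$. The \emph{plain} arrows are:
\begin{itemize}
\item if $p=q$ is not a loop position, only the clean zero vector, called the \emph{trivial} arrow;
\item if $p=q$ is a loop position for $a$, $b$ or $c$, all vectors, clean or dirty, of the form $(n,0,0)$, $(0,m,0)$ or $(0,0,l)$, respectively;
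\item if $p<q$ and $\sigma(p,q)=0$, all vectors;
\item if $\sigma(p,q)\ge1$, all pairs $(u,v)$ with $u\in U$ and $v$ a vector.
\end{itemize}
If $q$ is a gate and $\sigma(p,q)\ge1$, there are also \emph{tagged} arrows:
\begin{itemize}
\item \emph{marked} arrows $\langle u,v\rangle$, where $u\in U$ and $v$ has a level;
\item \emph{links} $\pi_k$ for $k\ge1$, if the type is short;
\item \emph{chains} $[k,\mu]$ for $k\ge1$, if $\sigma(p,q)\ge2$; here $\mu\in\{0,1,2\}$ when $p$ is a gate, and $\mu=0$ otherwise;
\item \emph{dead} arrows $\dd u$ for $u\in U$.
\end{itemize}

The \emph{target} $\tau(x)$ of an arrow is $\bar v$ for $v$, $(u,v)$ and $\langle u,v\rangle$. It is $u_k$ for $\pi_k$ and $[k,\mu]$, and $u$ for $\dd u$. The \emph{level} $\lv(x)$ is the level of $v$ for $\langle u,v\rangle$, and $k$ for $\pi_k$ and $[k,\mu]$. An arrow of level $k$ is \emph{live} if $\tau(x)\le u_k$, and a \emph{phantom} otherwise. Thus all phantoms are marked, and those of one level involve only finitely many vectors. The \emph{mode} $\mu(x)$ is $1$ for a link, $2$ for a marked arrow of short type, $\mu$ for $[k,\mu]$, and $0$ for every other arrow.

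Within each type, order plain, marked and dead arrows componentwise, and chains of equal level by mode. Add the following inequalities whenever their terms exist, and close under transitivity:
\[
(u,v)\le\langle u,v\rangle,\quad
(0,\beta_k)\le\pi_k\le\langle0,\beta_k\rangle,\quad
\langle u_{k+1},\beta_k\rangle\le[k,0],\quad
x\le\dd\tau(x).
\]
Inspection of these generators shows the following. The map $\tau$ is monotone. Plain arrows form a down-set and dead arrows an up-set. Only chains and dead arrows lie above a chain. If $x\le y$ and both have levels, then the levels agree, $x$ is live exactly when $y$ is, and $\mu(x)\le\mu(y)$.

For $u\in U$ and an arrow $y$ whose type has $\sigma\ge1$, define the \emph{shift} $u\star y$. If $\sigma=1$, put
\[
u\star(u',v)=(u+u',v),\qquad u\star\langle u',v\rangle=\langle u+u',v\rangle,\qquad u\star\pi_k=\langle u,\beta_k\rangle.
\]
If $\sigma\ge2$, put $u\star[k,\mu]=[k,0]$. In all remaining cases $u\star y=y$.

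Trivial arrows act as identities. For non-trivial $x$ of type $(p,q)$ and $y$ of type $(q,r)$, write $\sigma=\sigma(q,r)$ and define the arrow $xy$ of type $(p,r)$ as follows.
\begin{itemize}
\item[(C0)] If $\sigma=0$, then $q$ is not a gate, so $x$ is plain. Add $y$ to the vector of $x$.
\item[(C1)] If $\sigma\ge1$, and $x$ is plain or $\mu(y)=0$, then $xy=\tau(x)\star y$.
\item[(C2)] If $\mu(y)=1$, and $x$ is live of level $\lv(y)+\sigma$, then $xy=[\lv(y),\mu(x)]$.
\item[(C3)] In all other cases $xy=\dd\tau(y)$.
\end{itemize}
The clean zero vector is an identity at loop positions too. The result of (C1) always has mode $0$, since its type is not short.

\begin{lemma}\label{L:cat}
Composition is monotone and associative.
\end{lemma}

\begin{proof}
We may ignore trivial arrows. Shifts are monotone in both arguments, as one checks on the generating inequalities. For $\sigma\ge1$ we have
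\begin{equation}\label{E:shift}
\tau(xy)=\tau(y),\qquad\tau(x)\star y\le xy.
\end{equation}
The only case needing comment is (C2) with $y=\pi_k$. There $\tau(x)\le u_{k+1}$, so $\langle\tau(x),\beta_k\rangle\le[k,0]$.

Let $x\le x'$ and $y\le y'$. Case (C0) is clear. If $xy$ is given by (C1), then $xy\le\tau(x')\star y'\le x'y'$. Otherwise $x'$ is tagged, and $y'$ is dead or has non-zero mode. So either $x'y'=\dd\tau(y')\ge xy$, or $x'y'$ is given by (C2). In the latter case so is $xy$, and $\mu(x)\le\mu(x')$ finishes the proof of monotonicity.

Now compare $(xy)z$ with $x(yz)$. Write $\sigma_y,\sigma_z$ for the values of $\sigma$ on the types of $y,z$. If one of them is $0$, then $y$ is plain, and equality follows from associativity of addition and additivity of $v\mapsto\bar v$. Let both be positive.

If $yz$ is given by (C1), then so is $(xy)z$, and both sides equal $\tau(y)\star z$.

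If $yz$ is given by (C3), then so is $(xy)z$, because $xy$ is tagged and can be live only if $y$ is live of the same level. Both sides equal $\dd\tau(z)$.

Finally, let $yz=[k,\mu(y)]$ by (C2), so that $\lv(y)=k+\sigma_z$. If $x$ is plain or $\mu(y)=0$, both sides are $[k,0]$. If $\mu(y)=1$ and $x$ is live of level $k+\sigma_z+\sigma_y$, both are $[k,\mu(x)]$. Otherwise both are $\dd u_k$.
\end{proof}

For up-sets $X,Y$ of composable types, let $XY=\up\{xy\mid x\in X,\ y\in Y\}$, where $\up$ denotes upward closure. By Lemma~\ref{L:cat}, this product is associative and can be computed on generators. It distributes over unions.

\subsection{Tame Sets}

Divide the coordinates of $((N,M),(n,m,l))$ into three groups:
\[
(N,n),\qquad m,\qquad(M,l).
\]
For vectors, omit $N$ and $M$. A \emph{fine box} is a product $P_1\times P_2\times P_3$ of arbitrary sets of values of these groups. A \emph{coarse box} is a product $P_{12}\times P_3$, where $P_{12}$ is an arbitrary set of values of $(N,n,m)$.

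A set of plain arrows is \emph{split} if it contains the dirty copies of its members, its dirty part is a finite union of fine boxes, and its clean part is a finite union of coarse boxes. A subset of $U$ is \emph{split} if it is a finite union of products of subsets of $\NN$.

\begin{definition}
An up-set of arrows of type $(p,q)$ is \emph{tame} if its plain part is split, the targets of its dead arrows form a split set, and its marked part is $\{\langle u,v\rangle\mid(u,v)\in Z,\ v\text{ has a level}\}$ for some split $Z$. There is no condition on links and chains. The family of tame sets is $\Tc(p,q)$.
\end{definition}

Tame sets are closed under finite unions and intersections. The next lemma expresses their coarseness.

\begin{lemma}\label{L:blur}
For all but finitely many $k$, if a given tame set contains a marked arrow of level $k$, then it contains a live marked arrow of level $k$.
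\end{lemma}

\begin{proof}
The dirty copy of the arrow lies in one of finitely many fine boxes $P_1\times P_2\times P_3$. Since $m\ge2^{k-1}$, the boxes with $P_2$ finite account for finitely many $k$. If $P_2$ is infinite, increase $m$ within $P_2$ until the arrow is live.
\end{proof}

\begin{lemma}\label{L:split}
Let $Z,Z'$ be split sets of plain arrows, $V$ a split set of vectors, and $\Gamma\subseteq U$ split. Then $\up Z$ is tame, and the following sets are split whenever they make sense.
\begin{itemize}
\item[\textup{(a)}] $\tau(Z)$, \ $\up\Gamma$, \ and the set of plain arrows with target in $\up\Gamma$.
\item[\textup{(b)}] $Z+V$, \ $\{w\mid w+V\subseteq Z\}$, \ and $\{v\mid Z+v\subseteq Z'\}$.
\item[\textup{(c)}] $\Gamma\star Z$, \ $\{w\mid\Gamma\star w\subseteq Z\}$, \ and $\{u\mid u\star Z\subseteq Z'\}$.
\end{itemize}
For the last set it suffices that the clean and dirty parts of $Z,Z'$ be finite unions of coarse boxes.
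\end{lemma}

\begin{proof}
For a fixed grouping, finite unions of boxes form a Boolean algebra. Addition, shifts and the order of $U$ act separately on the groups. So the sum of two boxes is a box, and so is the set of $w$ for which $w+P$ meets $P'$, where $P,P'$ are boxes. The same holds for shifts. Passing to complements handles the sets defined by inclusions. This proves (c).

For (b), use subscripts $c,d$ for the clean and dirty parts. The parts of $Z+V$ are $Z_c+V_c$ and $Z_d+V_d$. The condition $w+V\subseteq Z$ means $w+V_d\subseteq Z_d$ if $w$ is dirty. If $w$ is clean, it means this together with $w+V_c\subseteq Z_c$. The third set is treated in the same way.

For (a), we have $\tau(Z)=\tau(Z_d)$, and $\tau$ maps a fine box to a product. The set $\up\Gamma$ is a finite union of sets $\{N\ge N_0\}$ and $\{N\ge N_0,\ M\le M_0\}$. Their preimages are split, since $m+l\le M_0$ has finitely many solutions.

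Finally, the plain part of $\up Z$ is split and determines its marked part. The targets of its dead arrows, if the type has any, form $\up\tau(Z)$.
\end{proof}

In particular, $\up\tau(X)$ is split for every tame $X$: either the type has only plain arrows, or this is the set of targets of the dead arrows of $X$.

\begin{lemma}\label{L:prod}
A product of tame sets is tame.
\end{lemma}

\begin{proof}
Let $X\in\Tc(p,q)$ and $Y\in\Tc(q,r)$ be non-empty sets of non-trivial arrows. If $\sigma(q,r)=0$, apply Lemma~\ref{L:split}(b). Otherwise the dead part of $XY$ is that of $Y$. The other generators of $XY$ are some chains, the shifts of the plain part of $Y$ by $\up\tau(X)$, and the shifts of its marked part by $\up\tau(X')$. Here $X'$ is the plain part of $X$ if $(q,r)$ is short, and $X'=X$ otherwise. Shifts of links add nothing, since $\pi_k\in Y$ implies $\langle0,\beta_k\rangle\in Y$. Now apply Lemma~\ref{L:split}(c).
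\end{proof}

Let $Y^{(k)}$ be $Y$ together with all phantoms $x$ of level at most $k$ such that $\dd\tau(x)\in Y$. It is tame if $Y$ is. Write $X\lesssim Y$ if $X\subseteq Y^{(k)}$ for some $k$. Equivalently, $X\setminus Y$ consists of phantoms of bounded level.

This preorder is compatible with unions and intersections. It is also compatible with products, because $X^{(k)}Y^{(k)}\subseteq(XY)^{(k)}$. To see this, let $x,y$ be non-trivial. If $x$ is a phantom, then $xy=(\dd\tau(x))y$. If $y$ is a phantom, then $xy$ is dead or a phantom of the same level, and $\dd\tau(xy)=x(\dd\tau(y))$.

\subsection{Residuals and Iteration}

\begin{lemma}\label{L:res}
Let $p\le q$.
\begin{itemize}
\item[\textup{(a)}] For $r\ge q$, $X\in\Tc(p,q)$ and $Y\in\Tc(p,r)$, there is a $\lesssim$-greatest $W\in\Tc(q,r)$ with $XW\lesssim Y$.
\item[\textup{(b)}] Given $X_r\in\Tc(q,r)$ and $Y_r\in\Tc(p,r)$ for all $r\ge q$, there is a $\lesssim$-greatest $W\in\Tc(p,q)$ with $WX_r\lesssim Y_r$ for all $r$.
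\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim is immediate if $X$ is empty or the type of a factor has only the trivial arrow. Otherwise let $W=\{w\mid xw\in Y\text{ for all }x\in X\}$. A product $xw$ is a phantom only if $w$ is a phantom of the same level. Hence $XW'\lesssim Y$ implies $W'\lesssim W$.

It remains to see that $W$ is tame. If $\sigma(q,r)=0$, use Lemma~\ref{L:split}(b). Otherwise $W$ and $Y$ have the same dead part. The plain part of $W$ is defined by $(\up\tau(X))\star w\subseteq Y$, and so is its marked part unless $(q,r)$ is short. In the short case the marked part is defined by the same condition for the plain part of $X$, together with $\dd\tau(w)\in Y$. Parts (a) and (c) of Lemma~\ref{L:split} cover these conditions.

(b) We may assume that the arrows of type $(p,q)$ are non-trivial. There are finitely many $r$ with $\sigma(q,r)=0$. Each of them has a greatest solution, either trivially or by Lemma~\ref{L:split}(b). We intersect with these solutions at the end, and now consider only $r$ with $\sigma(q,r)\ge1$.

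\emph{Step 1: a uniform bound for one $r$.} Put
\[
\Gamma_r^k=\{u\in U\mid u\star X_r\subseteq Y_r^{(k)}\}.
\]
These up-sets increase with $k$. We claim that they are split and eventually constant. If $\sigma(q,r)\ge2$, each is $\varnothing$ or $U$, so let $\sigma(q,r)=1$. Links can be ignored as in Lemma~\ref{L:prod}, and dead arrows impose a condition independent of $u$. Having a level is a condition on $(n,m)$. So the clean and the dirty marked arrows of a tame set form finite unions of coarse boxes, and $\Gamma_r^k$ is split by Lemma~\ref{L:split}(c).

Let $\Lambda(u)$ be the set of levels of the marked $x\in X_r$ with $u\star x\notin Y_r$. Decompose the marked arrows in $X_r$, and those outside $Y_r$, into finitely many coarse boxes $P^i_{12}\times P^i_3$ and $Q^j_{12}\times Q^j_3$, respectively. Then $\Lambda(N,M)$ depends on $M$ only through the set of pairs $(i,j)$ such that $P^i_3+(M,0)$ meets $Q^j_3$. Thus, as $M$ varies, only finitely many sequences $(\Lambda(N,M))_{N\in\NN}$ occur. Each decreases under inclusion, since $Y_r$ is an up-set. Hence one number $k_0$ bounds the members of all finite sets $\Lambda(u)$. If $u\in\Gamma_r^k$ for some $k$, then $\Lambda(u)$ is finite, and so $u\in\Gamma_r^{k_0}$. This proves the claim.

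Let $\Gamma_r$ be the eventual value. The same argument, applied to the arrows of mode $0$ in $X_r$, gives a split up-set $\Delta_r\supseteq\Gamma_r$.

\emph{Step 2: all $r$ together.} Only finitely many $r$ have $\sigma(q,r)=1$. Therefore $\Gamma=\bigcap_r\Gamma_r$ and $\Delta=\bigcap_r\Delta_r$ are split. Call a pair $(j,\mu)$ \emph{good} if $[k,\mu]\in Y_r$ whenever $X_r$ contains an arrow of mode $1$ and level $k=j-\sigma(q,r)$. Let $W^\sharp$ consist of
\begin{itemize}
\item the plain $w$ with $\tau(w)\in\Gamma$, and
\item the tagged $w$ with $\tau(w)\in\Delta$ such that, if $w$ is live, $(\lv(w),\mu(w))$ is good.
\end{itemize}
These conditions account for all products $wx$ given by (C1) and (C2). A product given by (C3) equals $w(\dd\tau(x))$, and $\dd\tau(x)$ is an arrow of mode $0$ in $X_r$. So, for any sufficiently large numbers $k_r$,
\[
W^\sharp=\{w\mid wx\in Y_r^{(k_r)}\text{ for all $r$ and all }x\in X_r\}.
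\]
Thus $W^\sharp$ is an up-set, and a tame set is a solution exactly when it is contained in $W^\sharp$. If the type has no tagged arrows, then $W^\sharp$ is tame by Lemma~\ref{L:split}(a), and we are done.

\emph{Step 3: making the solution tame.} All marked arrows of type $(p,q)$ have the same mode $\mu$. Call a level $j$ good if $(j,\mu)$ is good. Obtain $W$ from $W^\sharp$ by deleting the phantoms whose level is not good and whose target is outside $\Gamma$. An arrow below a deleted one is a phantom with the same level and target, or a plain arrow with the same target. Neither lies in $W$, so $W$ is an up-set.

Every marked arrow with target in $\Gamma$ lies above a plain arrow of $W$. Hence the marked arrows of $W$ are exactly those with target in $\Gamma$, together with those of good level with target in $\Delta$. The level is determined by $n$, so $W$ is tame by Lemma~\ref{L:split}(a).

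Finally, let $W'\subseteq W^\sharp$ be tame. Its live marked arrows have good levels. By Lemma~\ref{L:blur}, its marked arrows have only finitely many other levels. Therefore $W'\lesssim W$.
\end{proof}

Step~2 is where we need a single run. The infinitely branching tree of all runs would not do in place of $\xi$.

Let $\Ac$ consist of all matrices $X=(X_{pq})_{p\le q}$ with $X_{pq}\in\Tc(p,q)$. Order them entrywise by $\lesssim$, with bounds that may depend on the entry, and identify equivalent matrices. Put $(XY)_{pr}=\bigcup_{p\le q\le r}X_{pq}Y_{qr}$.

\begin{lemma}\label{L:alg}
$\Ac$ is a distributive *-continuous action lattice, and $(X^*)_{pq}=\bigcup_n(X^n)_{pq}$.
\end{lemma}

\begin{proof}
Entrywise union and intersection give a distributive lattice. The product is well defined and associative, and its unit is generated by the identity arrows. Lemma~\ref{L:res}(b) supplies the entries of $Y/X$. The entry $(X\BS Y)_{qr}$ is the intersection, over $p\le q$, of the sets supplied by Lemma~\ref{L:res}(a).

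Every up-set of type $(p,p)$ is tame, and on such sets $\lesssim$ is inclusion. So $X_{pp}^*=\bigcup_nX_{pp}^n$ is the supremum of these powers. The set $\bigcup_n(X^n)_{pq}$ is the finite union of the products
\[
X_{p_0p_0}^*X_{p_0p_1}X_{p_1p_1}^*\cdots X_{p_{j-1}p_j}X_{p_jp_j}^*,\qquad p=p_0<\dots<p_j=q.
\]
It is therefore tame. By Lemma~\ref{L:res}, multiplication of tame sets has residuals, so it preserves existing $\lesssim$-suprema in each argument. Hence this union is the $\lesssim$-supremum of the sets $(X^n)_{pq}$. Thus $\sup_nX^n$ exists. Since multiplication preserves it, it is the least $Y$ with $1\vee XY\le Y$.
\end{proof}

\subsection{Refuting the Inequation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:valid}(a) and Proposition~\ref{P:upper}, it remains to refute $(*)$ in $\Ac$. Entries not mentioned below are empty.

Let the values of $a$, $b$, $c$ be generated by the corresponding clean unit vectors at their loop positions. Each other letter is generated at the types $(p,p+1)$ at which it occurs in $\xi$. The generator is $((0,0),(0,0,0))$ for $g$, and the clean zero vector for the rest.

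Call a word \emph{readable} from $p$ to $q$ if it arises from that segment of $\xi$ by inserting letters $a,b,c$ at their loop positions, endpoints included. The $(p,q)$-entry of the value of a word is empty unless the word is readable. In that case it is generated by one clean plain arrow. Its vector counts the letters $a,b,c$ after the last $g$, or in the whole word if there is no $g$. Its component $(N,M)$, if present, counts the letters $a$, and the letters $b,c$ together, in the maximal $g$-free factor just before the last $g$. By Lemma~\ref{L:alg}, the value of a regular expression is generated by the arrows of its readable words.

Let the variable of each comparison be generated by the arrows of the readable words of its core. For the comparison $2m'>n'$, also add all dirty vectors to each non-empty entry. These values are tame, as the clean generators at a fixed type show:
\begin{itemize}
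\item For $n>2n'$, they are given by $N=2n$ and $m=l=0$. This is a fine box.
\item For $4l'>m+l$, they are given by $N=0$ and a condition on $(M,l)$. This is a fine box.
\item For a machine comparison, they are given by $N=M=0$. This is a fine box.
\item For $2m'>n'$, they are given by $l=0$ and a condition on $(n,m)$. This is a coarse box, and the dirty part is full.
\end{itemize}
In each case $J\vee KXL\le X$. For the added dirty vectors this holds because the values of $K$ and $L$ are diagonal. So $\theta=1$, and tildes can be dropped.

Call $((N,M),(n,m,l))$ \emph{lawful} if it is clean and
\[
N\le2n,\qquad4l\le M,\qquad2m\le n.
\]
Lawful arrows form a down-set. A readable word in the language of a comparison is an illegal pair of moves. Since $\xi$ describes a run, this pair violates~\eqref{E:legal}. The added dirty vectors contribute only dirty generators to $D$. Hence $D$, and also $d=A^*D$, is generated by plain arrows which are not lawful.

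The plain arrows below $[k,\mu]$ are those below $(u_{k+1},\beta_k)$, which is lawful. So $d$ contains no chains. For the same reason it contains none of the phantoms
\[
\varphi_k=\langle(0,0),(2^k,2^{k-1},0)\rangle .
\]

Let $s$ consist of all tagged arrows of short types. Then $t=s\wedge A$ contains every $\pi_k$ and $\varphi_k$ at every short type. By the composition rules, $tt$ and $A^*tt$ contain only chains and dead arrows. So $d\wedge A^*tt$ contains only dead arrows, and so does $(d\wedge A^*tt)t^*$. The generators of $A^*S$ have vectors different from $\beta_1$. It follows that no entry of $R$ contains $[1,0]$.

Suppose that $(*)$ holds, and let $q$ be the gate after $\kappa_1$. The entry $(\alpha_0t)_{0q}$ contains every $\varphi_k$. Hence $B_{0q}$ contains $\varphi_k$ for all large $k$. By Lemma~\ref{L:blur}, it contains a live marked arrow $w$ of some level $k\ge2$. As the run is infinite, we can multiply $w$ by links of the next $k-1$ short types:
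\[
w\,\pi_{k-1}\pi_{k-2}\cdots\pi_1=[1,0].
\]
This arrow lies in an entry of $Bt^{k-1}$ and is not a phantom. Since $Bt^{k-1}\le R$, it lies in the same entry of $R$, a contradiction.
\end{proof}

\begin{cor}
Some inequation holds in all complete distributive action lattices but is not in $\DACT$. In particular, $\DACT$ lacks the finite model property. Moreover, no computable ordinal bounds the least derivation heights of the theorems of $\DACT$.
\end{cor}

\begin{proof}
For the first claim, apply Theorem~\ref{T:main} and Lemma~\ref{L:valid}(b) to a non-terminating machine. For the last, the sequents derivable with height below a fixed computable ordinal form a hyperarithmetical set, and such a set is not $\Pi^1_1$-complete.
\end{proof}

\section{The Commutative Case}\label{S:comm}

In this section \emph{valid} means belonging to $\CDACT$. The notation is independent of the previous two sections.

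\subsection{Deterministic Machines}

Consider a machine without guessing. Following~\cite{KuzComm}, take a variable for each state $q$, and variables $r,z_r$ for each register $r$. Let $E$ be the meet of the following terms:
\begin{itemize}
\item $p\imp qr$, for each $\textsc{inc}(p,r,q)$;
\item $(pr\imp q_1)\wedge(p\imp(q_0\vee z_r))$, for each $\textsc{jzdec}(p,r,q_0,q_1)$;
\item $z_r\imp z_r$, for each register $r$.
\end{itemize}
Put
\[
D=\Bigl(\prod_rr^*\cdot\bigvee_qq\Bigr)\vee\bigvee_r\Bigl(z_r\prod_{r'\ne r}r'^*\Bigr).
\]

\begin{lemma}\label{L:det}
The inequation $E^*q_S\prod_rr^{c(r)}\le D$ is valid if and only if the machine runs forever from $q_S$ with register values $c$.
\end{lemma}

\begin{proof}
For a machine that runs forever, this inequation is derived without distributivity in~\cite[Section~3.3]{KuzComm}. The derivation is an induction on the number of steps, and it does not depend on the number of registers.

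Suppose that the machine halts at step $k$, and let $c_0=c,\ldots,c_k$ be the successive register values. Take the additive monoid of pairs $(i,x)$, where $i\in\NN$ and $x$ is a tuple of register values. Adjoin elements $(i,x)^-$, with $(i,x)^-(i',x')=(i+i',x-x')^-$ when $x'\le x$ coordinatewise. Up to commutativity, all other new products are undefined. The subsets of this partial commutative monoid form a complete distributive action lattice.

Interpret $r$ as $\{(0,\mathbf e_r)\}$, where $\mathbf e_r$ is the unit tuple. Interpret $q$ as the set of $(i,c_i)^-$ such that the state at step $i$ is $q$. Interpret $z_r$ as $\{(i,x)^-\mid x(r)>0\}$. Each conjunct of $E$ then contains $(1,0)$, so the left-hand side contains $(k+1,0)^-$. This element is not in $D$: members of the first disjunct have $i\le k$, and members of the others have $x\ne0$.
\end{proof}

\begin{theorem}
$\CDfin$ is $\Sigma^0_1$-complete.
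\end{theorem}

\begin{proof}
The theory is recursively enumerable. Consider the pairs of a three-register machine and an input for which the inequation of Lemma~\ref{L:det} is in $\CDfin$. By that lemma, this set contains no halting pair. Kuznetsov~\cite[Section~4]{KuzComm} proves that the inequation holds in all commutative action lattices whenever the run repeats a configuration. He also proves that every recursively enumerable set which contains all such pairs and no halting pair is $\Sigma^0_1$-complete.
\end{proof}

\subsection{Quantifiers}

For $\mathbf n\in\NN^j$, write $\mathbf a^{\mathbf n}=a_1^{n_1}\cdots a_j^{n_j}$. A term $F$ \emph{represents} the relation $\{\mathbf n\mid\mathbf a^{\mathbf n}\le F\text{ is valid}\}$. By Lemma~\ref{L:det}, each decidable relation is represented by a term $(E^*q_S)\imp D$. If $F$ represents $X(\mathbf n,k)$, with last variable $a$, then $a^*\imp F$ represents $\forall k\,X(\mathbf n,k)$.

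Distributivity provides the other quantifier. Let
\[
P=\{(2i)!\mid i\ge1\},\qquad Q=\{(2i+1)!\mid i\ge1\}.
\]

\begin{lemma}\label{L:exists}
Let $F$ represent a relation $X(\mathbf n,k)$ which is true whenever $k\notin P$. Suppose that for each $\mathbf n$ either \textup{(i)} $X(\mathbf n,k)$ holds for all large $k$, or \textup{(ii)} it fails for all $k\in P$. Then from $F$ one can compute a term representing the set of $\mathbf n$ that satisfy \textup{(i)}.
\end{lemma}

\begin{proof}
Let $a$ be the variable for $k$. Let $G$ represent $\NN\setminus Q$ in a variable $b$, with all variables of $G$ fresh. Let $s$ be one more fresh variable. Put
\[
Z=a_1^*\cdots a_j^*,\qquad C=Z(ab)^*(aa^*\vee bb^*),\qquad Y=b^*\imp(C\vee ZsG).
\]
We show that $(s\wedge a^*)\imp(F\vee Y)$ is as required. Fix $z=\mathbf a^{\mathbf n}$. The inequation in question is equivalent to
\begin{equation}\label{E:comm}
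z(s\wedge a^*)\le F\vee Y.
\end{equation}

In case (i), $za^{k_0}a^*\le F$ is valid for some $k_0$. We have $a^*=1\vee\dots\vee a^{k_0-1}\vee a^{k_0}a^*$. So, by distributivity, it suffices to bound each $z(s\wedge a^k)$. If $k\notin P$, it is below $F$. If $k\in P$, then $za^kb^m\le C$ for $m\ne k$, and $zsb^k\le ZsG$ because $k\notin Q$. Hence it is below $Y$.

In case (ii) we build a countermodel, by a variant of the standard gluing construction.

\emph{Triples.} Let $\Fc$ be the Lindenbaum algebra of $\CDACT$. Let $W$ be the free commutative monoid on $a_1,\ldots,a_j,a,b$. For $w\in W$, let $|w|$ be the exponent of $a$ minus that of $b$. Let $\Pc$ consist of the Presburger-definable subsets of $\ZZ$, that is, those eventually periodic in both directions. This is a subalgebra of the action lattice of all subsets of $(\ZZ,+)$; for star, recall that submonoids of $\ZZ$ are finitely generated.

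A \emph{triple} is $\gamma=(T,f,H)$ with $T\subseteq W$, $f\in\Fc$ and $H\in\Pc$, such that $w\le f$ and $|w|\in H$ for all $w\in T$. Triples are closed under componentwise $0,1,\cdot,\vee,\wedge,{}^*$.

\emph{Labels.} A \emph{label} is a pair $\lambda=(J,I)$, with $J\subseteq(Q\cup\{\infty\})\times W$ and $I\in\Pc$, such that:
\begin{itemize}
\item[(L1)] if $(i,w)\in J$ and $i\in Q$, then $i+|w|\in I$;
\item[(L2)] if $(\infty,w)\in J$, then $(i,w)\in J$ for all but finitely many $i\in Q$.
\end{itemize}
Labels are closed under componentwise union and intersection. Triples act on them by $\gamma\lambda=(JT,I+H)$, where $JT=\{(i,ww')\mid(i,w)\in J,\ w'\in T\}$.

Fix a non-principal ultrafilter on $P$, and say ``for most $k$'' with reference to it. Define $\iota(\gamma)=(J,H)$, where
\[
J=\{(i,w)\mid i\in Q,\ i+|w|\in H\}\cup\{(\infty,w)\mid a^kw\in T\text{ for most }k\}.
\]
This is a label. Indeed, if $k+|w|\in H$ for infinitely many $k\in P$, then $i+|w|\in H$ for all large $i\in Q$, since large factorials are multiples of the period of $H$. The map $\iota$ preserves finite joins, and $\gamma\iota(\gamma')\subseteq\iota(\gamma\gamma')$.

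\emph{The algebra.} Its elements are the pairs $(\gamma,\lambda)$ such that $\iota(\gamma)\subseteq\lambda$ and
\begin{itemize}
\item[(L3)] if $(\infty,w)\in J$, then $a^kw\le f$ for most $k$.
\end{itemize}
The lattice operations are componentwise, hence distributive. Put
\[
(\gamma,\lambda)(\gamma',\lambda')=(\gamma\gamma',\ \iota(\gamma\gamma')\cup\gamma\lambda'\cup\gamma'\lambda),\qquad
(\gamma,\lambda)^*=(\gamma^*,\ \iota(\gamma^*)\cup\gamma^*\lambda).
\]
The inclusion $\gamma\iota(\gamma')\subseteq\iota(\gamma\gamma')$ shows that the product is associative, with unit $(1,\iota(1))$. For $n\ge1$ the $n$-th power is $(\gamma^n,\iota(\gamma^n)\cup\gamma^{n-1}\lambda)$. An upper bound of all powers has its triple above $\gamma^*$, so its label contains $\iota(\gamma^*)$ as well as $\gamma^*\lambda$. Thus the star is the supremum of the powers.

The greatest $(\gamma',\lambda')$ with $(\gamma,\lambda)(\gamma',\lambda')\le(\gamma'',\lambda'')$ is found as follows. Put
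\[
f'=f\imp f'',\qquad H'=(H\imp H'')\cap(I\imp I''),\qquad I'=H\imp I''.
\]
Let $T'$ consist of all $w$ with $w\le f'$, $|w|\in H'$, $Tw\subseteq T''$ and $Jw\subseteq J''$. Let $J'$ be the largest set with $J'T\subseteq J''$ which satisfies (L1)--(L3) for $I'$ and $f'$. It exists because these conditions are preserved by unions. Finally, $\iota(\gamma')\subseteq\lambda'$, since $\gamma\iota(\gamma')\subseteq\iota(\gamma'')\subseteq\lambda''$.

We have obtained a commutative distributive *-continuous action lattice. Its projection to $\Fc$ is a homomorphism, and $\gamma\mapsto(\gamma,\iota(\gamma))$ preserves $\cdot$, $\vee$ and ${}^*$.

\emph{The valuation.} Send each variable $x\ne s$ to $(\gamma_x,\iota(\gamma_x))$. Here $\gamma_x=(\{x\},x,\{|x|\})$ if $x$ is a generator of $W$, and $\gamma_x=(\varnothing,x,\varnothing)$ otherwise. Give $s$ the triple $(\varnothing,a^*,\varnothing)$ and the label $((Q\cup\{\infty\})\times\{1\},\ZZ)$.

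The label of the left-hand side of~\eqref{E:comm} contains $(\infty,z)$. By (L3) and (ii), the label of $F$ does not.

Let $i\in Q$. The pair $(i,zb^i)$ is not in the label of $C$, because the $H$-component of $C$ is $\ZZ\setminus\{0\}$. If it were in the label of $ZsG$, then $z'b^i\le G$ would be valid for some product $z'$ of the letters $a_1,\ldots,a_j$. Substituting $1$ for these letters would make $b^i\le G$ valid, contrary to $i\in Q$. So the label of $Y$ contains no pair $(i,z)$ with $i\in Q$. By (L2) it does not contain $(\infty,z)$, and~\eqref{E:comm} fails.
\end{proof}

\begin{theorem}
True first-order arithmetic is m-reducible to $\CDACT$. In particular, $\CDACT$ is not arithmetical.
\end{theorem}

\begin{proof}
By recursion on $m$, we compute a representing term from a $\Sigma^0_m$ or $\Pi^0_m$ definition of a relation. Decidable relations and universal quantifiers were treated above. For $\exists x\,V(\mathbf n,x)$ with $V\in\Pi^0_m$, consider the relation
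\[
k\notin P\quad\text{or}\quad(\exists x\le k)\,V(\mathbf n,x).
\]
It has an effectively obtainable $\Pi^0_m$ definition, and Lemma~\ref{L:exists} applies to it. For a sentence, the recursion yields a term $F$ such that $1\le F$ is valid exactly when the sentence is true.
\end{proof}

\section{Conclusion}\label{S:concl}

One lattice identity takes the equational theory of *-continuous action lattices from $\Pi^0_1$ to $\Pi^1_1$, and takes its commutative version outside the arithmetical hierarchy. We leave three questions open.
\begin{enumerate}
\item Is $\CDACT$ also $\Pi^1_1$-complete? We have only placed it between true arithmetic and $\Pi^1_1$. The model of Section~\ref{S:model} does not carry over, since commutatively a term such as $(ac)^*$ ties together coordinates from different groups.
\item What is the complexity of the theory of complete distributive action lattices, and of the theory obtained by postulating $s\wedge x^*=\sup_n(s\wedge x^n)$?
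\item Our encoding uses meet, join and both divisions. Which fragments of $\DACT$ are arithmetical?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AP} K.~R. Apt and G.~D. Plotkin. Countable nondeterminism and random assignment. \emph{J. ACM} 33 (1986).

\bibitem{BuszRel} W.~Buszkowski. On the complexity of the equational theory of relational action algebras. \emph{RelMiCS 2006}, LNCS 4136.

\bibitem{Busz} W.~Buszkowski. On action logic: equational theories of action algebras. \emph{J. Logic Comput.} 17 (2007).

\bibitem{FSS} W.~Fussner, S.~Santschi and B.~Sierra Miranda. Algebraic proof theory for infinitary action logic. arXiv:2501.18231.

\bibitem{Kozak} M.~Kozak. Distributive full Lambek calculus has the finite model property. \emph{Studia Logica} 91 (2009).

\bibitem{KozenAct} D.~Kozen. On action algebras. In \emph{Logic and Information Flow}, MIT Press, 1994.

\bibitem{KozenHorn} D.~Kozen. On the complexity of reasoning in Kleene algebra. \emph{Inform. Comput.} 179 (2002).

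\bibitem{KuzTOCL} S.~L. Kuznetsov. Action logic is undecidable. \emph{ACM Trans. Comput. Log.} 22 (2021). arXiv:1912.11273.

\bibitem{KuzComm} S.~L. Kuznetsov. Commutative action logic. arXiv:2102.11639.

\bibitem{KPS} S.~L. Kuznetsov, T.~Pshenitsyn and S.~O. Speranski. Reasoning from hypotheses in *-continuous action lattices. arXiv:2408.02118.

\bibitem{KS} S.~L. Kuznetsov and S.~O. Speranski. Infinitary action logic with exponentiation. \emph{Ann. Pure Appl. Logic} 173 (2022). arXiv:2001.06863.

\bibitem{Palka} E.~Palka. An infinitary sequent system for the equational theory of *-continuous action lattices. \emph{Fund. Inform.} 78 (2007).

\bibitem{Pratt} V.~Pratt. Action logic and pure induction. \emph{JELIA 1990}, LNCS 478, 1991.

\bibitem{Psh} T.~Pshenitsyn. Hyperarithmetical complexity of infinitary action logic with multiplexing. arXiv:2312.04091.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

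\end{thebibliography}

\end{document}
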